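# Poisson lower tails for matroid contention resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a random-order contention resolution scheme for the intersection of $k$ matroids, and more generally for $k$-matchoids, whose output obeys the lower-tail Chernoff bound with no loss in the exponent. The bound holds for every monotone submodular function, at the benchmark $\frac{1-e^{-k}}{k}F(x)$, where $F$ is the multilinear extension. The best previous bound had benchmark $F(x)/(k+1)$ and lost a factor of two in the exponent. Our bound is exactly optimal for one matroid and asymptotically optimal as $k\to\infty$. The main tool is a new structural theorem: every point $y$ of a matroid base polytope is the mean of a random basis for which $\operatorname{diag}(y)-\operatorname{Cov}$ is both entrywise nonnegative and positive semidefinite. As an application, we color the intersection of $k$ matroids in polynomial time with $(1+o(1))k\chi_{\max}$ colors when $\chi_{\max}\gg\log k\log(nk)$.

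## 1. Introduction

Let $E$ be a set of $n$ elements. A *$k$-matchoid* consists of matroids $M_j$ on sets $E_j\subseteq E$, with each element in at least one and at most $k$ of the $E_j$. A set $S$ is *feasible* if each $S\cap E_j$ is independent in $M_j$. The intersection of $k$ matroids is the case $E_1=\dots=E_k=E$. Write $P(M)$ and $B(M)$ for the independence and base polytopes of $M$, and put

$$\mathcal P=\{x\in[0,1]^E:\ x|_{E_j}\in P(M_j)\text{ for all }j\}.$$

Let $R(x)$ contain each element $i$ independently with probability $x_i$. Its members are called *active*. A *contention resolution scheme* (CRS) [8] receives $x\in\mathcal P$ and $R(x)$ and returns a feasible $S\subseteq R(x)$. A *random-order* CRS sees the elements in uniformly random order and must accept or reject each on arrival.

Call $f:2^E\to\mathbb R_{\ge0}$ *admissible* if it is monotone and submodular, $f(\varnothing)=0$, and $f(\{i\})\le1$ for all $i$. Linear functions with coefficients in $[0,1]$ are admissible. Put

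$$F(x)=\mathbb E f(R(x)),\qquad c_k=\frac{1-e^{-k}}k>\frac1{k+1}.$$

### Previous results

Adamczyk and Włodarczyk [2] gave a random-order CRS for $k$ matroids with $\mathbb Ef(S)\ge\mu_0:=F(x)/(k+1)$. Adamczyk, Arndt, Moseley, Pruhs and Zlatin [1] proved that this scheme satisfies, for every admissible $f$,

$$\mathbb E\,e^{-\theta f(S)}\le(2-e^{-\theta})^{-\mu_0},\qquad \Pr[f(S)\le(1-\delta)\mu_0]\le e^{-\delta^2\mu_0/4}.\tag{1}$$

For one matroid and linear $f$ they improve the constant $4$ to $3$. To our knowledge these are the best general lower-tail bounds for any CRS in this setting.

MacRury, Nuti and Vondrák [14] then obtained a random-order CRS for $k$-matchoids with $\Pr[i\in S]\ge c_kx_i$, extending the one-matroid result of Lee and Singla [13]. That scheme comes from LP duality, and its guarantee concerns marginals. Swap and pipage rounding give concentration for one or two matroids [6, 7, 12], but their output need not lie in $R(x)$.

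### New results

Say that a random variable $X\ge0$ satisfies the *Poisson bound with parameter $\mu$* if

$$\mathbb E\,e^{-\theta X}\le\exp\bigl(-(1-e^{-\theta})\mu\bigr)\quad\text{for all }\theta>0.\tag{2}$$

Letting $\theta\to0$ gives $\mathbb EX\ge\mu$. For $\delta\in(0,1)$, Markov's inequality with $e^{-\theta}=1-\delta$ gives the usual Chernoff bound

$$\Pr[X\le(1-\delta)\mu]\le\left(\frac{e^{-\delta}}{(1-\delta)^{1-\delta}}\right)^{\mu}\le e^{-\delta^2\mu/2}.\tag{3}$$

**Theorem 1.** Fix a $k$-matchoid and $x\in\mathcal P$.

(a) There is a random-order CRS such that, for every admissible $f$, the value $f(S)$ satisfies the Poisson bound with $\mu=c_kF(x)$.

(b) More generally, for $T\in(0,1]$ there is such a scheme on the input $R(Tx)$, with $\mu=\frac{1-e^{-kT}}{kT}F(Tx)$.

(c) There is a random feasible set $S$, not required to lie in $R(x)$, such that for every $a\in[0,1]^E$ the sum $\sum_{i\in S}a_i$ satisfies the Poisson bound with $\mu=a\cdot x/k$.

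The algorithms do not depend on $f$, $a$ or $\theta$. If $\mu$ is replaced by $\mu-\varepsilon$, they run in time polynomial in the input size and $\log(1/\varepsilon)$, given independence oracles.

Part (a) strictly improves both the benchmark and the exponent of (1), for every $k$. The table compares bounds of the form $\Pr[f(S)\le(1-\delta)cF(x)]\le e^{-c'\delta^2F(x)}$ for linear $f$.

| $k$ | $(c,c')$ in [1] | $(c,c')$ here |
|---|---|---|
| 1 | (0.500, 0.167) | (0.632, 0.316) |
| 2 | (0.333, 0.083) | (0.432, 0.216) |
| 3 | (0.250, 0.063) | (0.317, 0.158) |

The marginal guarantee implied by Theorem 1 equals that of [14]. What is new is that it can be attained together with the full Chernoff bound, for all admissible functions at once. Little room remains, even for offline schemes.

**Theorem 2.** Let $\ell=1$, or let $\ell\le k-1$ be a prime power. Fix $Q,\varepsilon>0$ and a nonincreasing $\varphi:\mathbb Z_{\ge0}\to[0,1]$. There are $k$ partition matroids and $x\in\mathcal P$ such that, for every CRS, some set $A$ with $x(A)=Q$ satisfies

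$$\mathbb E\,\varphi(|S\cap A|)\ge\mathbb E\,\varphi(\operatorname{Poisson}(c_\ell Q))-\varepsilon.$$

For $k=1$, the moment bound of Theorem 1(a) is therefore best possible for every $\theta$ and every value of $F(x)$. In general $\mu$ cannot be increased by more than a factor $c_\ell/c_k\le k/\ell$, which tends to $1$ for the largest permitted $\ell$. We do not determine the optimal constant for fixed $k\ge2$.

Theorem 1 rests on the following result about a single matroid.

**Theorem 3.** For every matroid $M$ and every $y\in B(M)$, there is a random basis $B$ with $\mathbb E\mathbf 1_B=y$ such that $\operatorname{diag}(y)-\operatorname{Cov}(\mathbf 1_B)$ is entrywise nonnegative and positive semidefinite.

Each property is known to be achievable separately. Swap rounding gives nonpositive correlations [6]. Maximum-entropy distributions give semidefiniteness by log-concavity [4], but can have positive correlations. We need both properties at once.

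Finally, for $k$ loopless matroids on $E$, let $\chi_{\max}$ be the largest of their chromatic numbers. A *coloring* is a partition of $E$ into common independent sets.

**Theorem 4.** For $k,n\ge2$, a randomized polynomial-time algorithm finds, with probability at least $1-n^{-10}$, a coloring with at most

$$k\chi_{\max}+O\Bigl(k\sqrt{\chi_{\max}\log(nk)}+k\log k\,\log(nk)\Bigr)$$

colors.

For $k\ge3$, the previous algorithmic bounds were $k(k-1)\chi_{\max}$ [5], and $O(k)\chi_{\max}$ provided $\chi_{\max}\ge Ck\log(2nk)$ [1]. When $\chi_{\max}\gg\log k\log(nk)$, Theorem 4 also improves the nonconstructive bound $(2k-1)\chi_{\max}$ of [3]. For $k=2$ and large $\chi_{\max}$, a better bound appears in [5].

### Method

As in [1], which builds on the pessimistic estimators of [12], we use an exponential potential that combines collected value with remaining fractional value. Its time-dependent weight solves the differential equation used for discounted prices in [13, 14].

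The factor two in (1) pays for fluctuations in the remaining value. We remove it by changing the exchanges. When the exchange matrix is positive semidefinite, the value lost on accepting an element is correlated with the value gained, and the resulting cross term pays for the fluctuations.

## 2. Positive semidefinite exchanges

We use a standard fact. If $z\ge0$ vanishes on $A$, then $\mathbf 1_A+z\in P(M)$ if and only if $A$ is independent and $z\in P(M/A)$. The same holds for base polytopes. We write $P_i$ for row $i$ of a matrix $P$.

Let $M$ be a matroid of positive rank on $V$, with rank function $r$, and let $y\in B(M)$ be strictly positive. For $i\in V$ define

$$D_i=\{d\in\mathbb R^V_{\ge0}:\ d_i=y_i,\ \ y+\mathbf 1_i-d\in B(M)\}.$$

The set $D_i$ is nonempty. Indeed, write $y$ as a convex combination of bases, and exchange $i$ into each basis that lacks it. This raises coordinate $i$ to $1$ and raises no other coordinate.

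The function $\sigma(A)=1+y(A)-r(A)$ is supermodular. The rank constraints for sets avoiding $i$ follow from $d\ge0$, so

$$D_i=\{d\ge0:\ d_i=y_i,\ d(V)=1,\ d(A)\ge\sigma(A)\text{ for all }A\ni i\}.\tag{4}$$

Every $d\in D_i$ is a probability vector with $d\le y$.

**Lemma 5.** There are a nonempty set $C\subseteq V$, a strictly positive probability vector $\pi$ on $C$, and vectors $P_i\in D_i$ for $i\in C$, each supported on $C$, with the following properties. First, $\sum_i\pi_iP_i=\pi$. Second, $u(i,j):=P_{ij}/\pi_j$ is symmetric and

$$u(i,l)\ge\min\{u(i,j),u(j,l)\}\qquad\text{for all }i,j,l\in C.\tag{5}$$

*Proof.* For now let $\pi$ be any strictly positive probability vector on $V$. Let $P_i=P_i(\pi)$ be the unique minimizer of $\sum_jd_j^2/\pi_j$ over $d\in D_i$. This is a lexicographically optimal base in the sense of Fujishige [10]. By uniqueness and compactness it depends continuously on $\pi$. Put $u(i,j)=P_{ij}/\pi_j$.

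*Step 1: level sets are tight.* Fix $i$, and call a set $A\ni i$ tight if $P_i(A)=\sigma(A)$. The sets $\{i\}$ and $V$ are tight. By supermodularity, tight sets are closed under union and intersection. We claim that

$$A_c(i)=\{i\}\cup\{j:u(i,j)>c\}$$

is tight for every $c\ge0$.

Take $j\in A_c(i)\setminus\{i\}$ and $l\notin A_c(i)$. Then $P_{ij}>0$, and moving a little mass from $j$ to $l$ would lower the objective. By (4), some tight set must contain $j$ and avoid $l$. Intersect these sets over $l$, and then take the union over $j$. This proves the claim.

*Step 2: (5) holds for distinct $i,j,l\in V$.* Suppose that $c:=u(i,l)<\min\{u(i,j),u(j,l)\}$. Put $A=A_c(i)$ and $A'=A_c(j)$. Then $j\in A\cap A'$ and $l\in A'\setminus A$. By Step 1 and (4),

$$P_i(A)+P_j(A')=\sigma(A)+\sigma(A')\le\sigma(A\cup A')+\sigma(A\cap A')\le P_i(A\cup A')+P_j(A\cap A').$$

Hence $P_j(A'\setminus A)\le P_i(A'\setminus A)$. But each $v$ in the nonempty set $A'\setminus A$ has $u(j,v)>c\ge u(i,v)$, a contradiction.

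*Step 3: choosing $\pi$.* For $\eta\in(0,1)$, the continuous map

$$\pi\mapsto(1-\eta)\sum_i\pi_iP_i(\pi)+\frac{\eta}{|V|}\mathbf 1$$

sends the set of probability vectors with all entries at least $\eta/|V|$ to itself. By Brouwer's theorem it has a fixed point.

Let $\eta\to0$ along a sequence for which the fixed points and their matrices converge. From now on $\pi$ and $P$ denote the limits. Then $P_i\in D_i$ and $\sum_i\pi_iP_i=\pi$. Let $C$ be the support of $\pi$. The last equation forces $P_i$ to be supported on $C$ for every $i\in C$. The ratios $u(i,j)$ converge on $C\times C$, so (5) holds for distinct elements of $C$.

*Step 4: symmetry.* Suppose $u$ is not symmetric on $C$. Among pairs with $u(i,j)<u(j,i)$, choose one with $c=u(i,j)$ smallest. Let $A=\{i\}\cup\{a\in C:u(i,a)>c\}$, so that $j\notin A$.

For $a\in A$ and $l\in C\setminus A$ we have $u(a,l)\le c$. This holds by definition if $a=i$, and by (5) applied to $i,a,l$ otherwise. The minimality of $c$ then gives $u(l,a)\ge u(a,l)$, and this is strict for $(a,l)=(i,j)$. Therefore

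$$\sum_{a\in A,\ l\in C\setminus A}(\pi_lP_{la}-\pi_aP_{al})=\sum_{a\in A,\ l\in C\setminus A}\pi_a\pi_l\bigl(u(l,a)-u(a,l)\bigr)>0.$$

The left side is zero because $\pi$ is stationary for the stochastic matrix $P$. So $u$ is symmetric.

It remains to check (5) with repeated indices. If $j\in\{i,l\}$ it is trivial. If $i=l$, it follows from $u(i,i)=y_i/\pi_i\ge P_{ji}/\pi_i=u(j,i)$. ∎

**Lemma 6.** In Lemma 5, regard $P$ as a $C\times C$ matrix and let $\Pi=\operatorname{diag}(\pi)$. Then $H=2\Pi P-P^{\mathsf T}\Pi P$ is entrywise nonnegative and positive semidefinite.

*Proof.* By symmetry and (5),

$$u(i,j)\,u(i,l)\le u(j,l)\bigl(u(i,j)+u(i,l)\bigr).$$

Also $\sum_i\pi_iu(i,j)=\sum_iP_{ji}=1$. Hence

$$H_{jl}=\pi_j\pi_l\Bigl(2u(j,l)-\sum_i\pi_iu(i,j)u(i,l)\Bigr)\ge0.$$

For each $c\ge0$, the relation $u(i,j)>c$ is symmetric and transitive. Its indicator matrix therefore consists of disjoint all-ones diagonal blocks and is positive semidefinite. Integrating over $c$ shows that $u\succeq0$.

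So $N=\Pi^{1/2}u\,\Pi^{1/2}$ is positive semidefinite. It is similar to the stochastic matrix $P=u\Pi$, so its eigenvalues lie in $[0,1]$. Thus $H=\Pi^{1/2}(2N-N^2)\Pi^{1/2}\succeq0$. ∎

*Proof of Theorem 3.* We use induction on the rank. Rank zero is trivial. Otherwise delete the elements with $y_i=0$ and apply Lemma 5. Vectors and matrices are padded with zeros as needed.

For $i\in C$, the vector $y^i=y-P_i$ vanishes at $i$ and lies in $B(M/i)$. Let $B^i$ be the random basis of $M/i$ given by induction. Choose $i$ with probability $\pi_i$ and set $B=B^i\cup\{i\}$. Since $\sum_i\pi_i(\mathbf 1_i-P_i)=0$, we have $\mathbb E\mathbf 1_B=y$.

The matrix $\Pi P$ is symmetric, so the law of total covariance gives

$$\operatorname{Cov}(\mathbf 1_B)=\sum_i\pi_i\operatorname{Cov}(\mathbf 1_{B^i})+\sum_i\pi_i(\mathbf 1_i-P_i)(\mathbf 1_i-P_i)^{\mathsf T}=\sum_i\pi_i\operatorname{Cov}(\mathbf 1_{B^i})+\Pi-H.$$

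Moreover $\operatorname{diag}(y)=\sum_i\pi_i\operatorname{diag}(y^i)+\Pi$. Subtracting,

$$\operatorname{diag}(y)-\operatorname{Cov}(\mathbf 1_B)=H+\sum_i\pi_i\bigl(\operatorname{diag}(y^i)-\operatorname{Cov}(\mathbf 1_{B^i})\bigr).$$

Every summand is entrywise nonnegative and positive semidefinite. ∎

**Corollary 7.** Let $M$ be a matroid on $V$ and let $y\in P(M)$ be strictly positive. There is a symmetric $V\times V$ matrix $W$ such that:

- (i) $W$ is entrywise nonnegative, $W_{ii}=y_i^2$, and $W\mathbf 1\le y$;
- (ii) $y+\mathbf 1_i-W_i/y_i\in P(M)$ for all $i\in V$;
- (iii) $W\succeq0$.

*Proof.* We may assume $V\neq\varnothing$, so the rank $r$ is positive. Add $r$ coloops to $M$ and truncate to rank $r$. Give each new element the value $1-y(V)/r$. The extended vector lies in the base polytope of the new matroid.

Apply Theorem 3, and let $W$ be the principal submatrix on $V$ of the resulting matrix. Then (iii) holds. Since $|B|$ is constant, the covariance matrix has zero row sums, and (i) follows. The vector in (ii) equals $\mathbb E[\mathbf 1_{B\cap V}\mid i\in B]$, and $B\cap V$ is independent in $M$. ∎

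## 3. The scheme

### A Markov chain

A *state* is a pair $(S,y)$ such that $0\le y\le x$, $y$ vanishes on $S$, and $\mathbf 1_S+y\in\mathcal P$. In particular $S$ is feasible. The initial state is $(\varnothing,x)$.

In state $(S,y)$, let $V$ be the support of $y$. For each $j$, apply Corollary 7 to the restrictions of $M_j/(S\cap E_j)$ and $y$ to $V\cap E_j$. Fix one such matrix and pad it with zeros to get a $V\times V$ matrix $W^j$. Define

$$K=\frac1k\operatorname{diag}(y)^{-1}\sum_jW^j,\qquad\langle v,v'\rangle=\sum_{i\in V}y_iv_iv'_i.$$

Each element lies in at most $k$ of the $E_j$, so $K$ is entrywise nonnegative and $K\mathbf 1\le\mathbf 1$. It is also self-adjoint and positive semidefinite for $\langle\cdot,\cdot\rangle$. Its eigenvalues therefore lie in $[0,1]$.

The chain runs in continuous time. For each $i\in V$, it jumps at rate $y_i$ to

$$(S\cup\{i\},\,y'),\qquad y'=(y-kK_i)_+.\tag{6}$$

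This is again a state. We have $y'_i=0$ because $kK_{ii}\ge y_i$. If $i\in E_j$, then $y'\le y-W^j_i/y_i$, so the constraint of $M_j$ follows from (ii). If $i\notin E_j$, it follows from $y'\le y$.

The chain makes at most $n$ jumps and has finitely many reachable states. Write $(S_t,y(t))$ for its state at time $t$.

### Running the chain as a random-order CRS

Let $T\le1$, and let each element $i$ be active with probability $Tx_i$. Draw $n$ independent uniform points of $[0,T]$ and assign them, in increasing order, to the arriving elements. The elements then have independent uniform arrival times.

The scheme keeps a state and updates it by (6) at each acceptance. It makes no update on a rejection. If $i$ arrives at time $t$ and is active, the scheme accepts it with probability

$$\alpha_i(t)=\frac{y_i(t-)}{x_i}\,e^{-\Lambda_i(t)}\in[0,1],\qquad\Lambda_i(t)=\int_0^ty_i(s)\,ds.$$

**Lemma 8.** The accepted elements and their times have the same law as the jumps of the chain in $[0,T]$.

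*Proof.* Fix a possible list $(i_1,t_1),\dots,(i_m,t_m)$ with $t_1<\dots<t_m$. It determines a trajectory $y(\cdot)$, and hence deterministic functions $\alpha_i$ and $\Lambda_i$.

Give each element an independent uniform coin in $[0,1]$. Say that $i$ *passes* if it is active and its coin is below $\alpha_i$ at its arrival time. By induction over arrivals, the scheme produces the given list exactly when the passing elements and their times form that list.

Different elements pass independently. Element $i$ passes at time $t$ with density $y_i(t-)e^{-\Lambda_i(t)}$, and fails to pass with probability $e^{-\Lambda_i(T)}$. Since $y_{i_a}$ vanishes after $t_a$, we have $\Lambda_{i_a}(t_a)=\Lambda_{i_a}(T)$. So the list has density

$$\prod_{a=1}^my_{i_a}(t_a-)\cdot\exp\Bigl(-\int_0^T\sum_iy_i(s)\,ds\Bigr).$$

This is the path density of the chain. ∎

## 4. Proof of Theorem 1

**Lemma 9.** If $0\le\gamma\le b\le1$ and $0\le z\le1$, then

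$$(1-b)e^{\gamma+z}\le1-b+\gamma+z+z(z-b).$$

*Proof.* The left side minus the right side is convex in $\gamma$, so it suffices to check $\gamma=0$ and $\gamma=b$. For $\gamma=0$, the inequality $e^z\le1+z+z^2$ gives $(1-b)e^z\le(1-b)(1+z)+z^2$, as required.

For $\gamma=b$, the power series gives $(1-b)e^b\le1-b^2/2$. Maximizing a quadratic in $b$,

$$(1-b)e^{b+z}+bz\le e^z-\tfrac12b^2e^z+bz\le e^z+\tfrac12z^2e^{-z}=1+z+z^2\psi(z),$$

where $\psi(z)=\frac12e^{-z}+\sum_{m\ge0}z^m/(m+2)!$. The function $\psi$ is convex on $[0,1]$, with $\psi(0)=1$ and $\psi(1)=e-2+\frac1{2e}<1$. So $\psi\le1$ on $[0,1]$. ∎

### The potential

Fix an admissible $f$, $\theta>0$ and $T\in(0,1]$. Put

$$\beta=1-e^{-\theta},\qquad\lambda(s)=\frac{1-e^{-ks}}k,\qquad\kappa(s)=\frac{\lambda(s)}s,\qquad\kappa(0)=1.$$

Then $0\le\kappa\le1$, $0\le k\lambda\le1$, and $\lambda'+k\lambda=1$. For a state $(S,y)$ at time $t$, write $s=T-t$ and define

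$$Z=F(\mathbf 1_S+sy)-f(S),\qquad\Phi=\exp\bigl(-\theta f(S)-\beta\kappa(s)Z\bigr).$$

Let $Z^i$ and $\Phi^i$ be their values after the jump (6) at element $i$. We will prove that

$$\partial_t\Phi+\sum_{i\in V}y_i(\Phi^i-\Phi)\le0.\tag{7}$$

Fix a linear order on $E$. Let $X$ be an auxiliary random set distributed as $R(sy)$, and let $X_{<i}$ be its part preceding $i$. Write $f(i\mid A)=f(A\cup\{i\})-f(A)$. For $i\in V$ define

$$m_i=f(i\mid S),\qquad w_i=\mathbb Ef(i\mid S\cup X_{<i}),\qquad h_i=\mathbb Ef(i\mid S\cup(X\setminus\{i\})).$$

Since $f$ is admissible, $0\le h_i\le w_i\le m_i\le1$. Telescoping along the order, and differentiating $F$, give respectively

$$Z=s\langle\mathbf 1,w\rangle,\qquad\partial_sZ=\langle\mathbf 1,h\rangle.\tag{8}$$

Define the vectors

$$b=\beta w,\qquad\gamma=\beta\kappa\,(w-h),\qquad z=k\lambda\,Kb.$$

They satisfy $0\le\gamma_i\le b_i\le1$ and $0\le z_i\le1$.

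*The time derivative.* By (8) and $\lambda'=s\kappa'+\kappa$,

$$\frac{\partial_t\Phi}\Phi=\beta(\kappa'Z+\kappa\,\partial_sZ)=\lambda'\langle\mathbf 1,b\rangle-\langle\mathbf 1,\gamma\rangle.\tag{9}$$

*One jump.* Consider the jump at $i$. Since $y'\le y$ and $y'_i=0$, we can couple $X'\sim R(sy')$ with $X$ so that $X'\subseteq X\setminus\{i\}$. Add the elements of $X'$ to $S$ in order, and then add $i$. By submodularity and $y'\ge y-kK_i$,

$$F(\mathbf 1_{S\cup\{i\}}+sy')-f(S)\ge s\sum_{l}y'_lw_l+h_i\ge Z-sk(Kw)_i+h_i.$$

The left side equals $Z^i+m_i$. Thus

$$Z-Z^i\le m_i-h_i+sk(Kw)_i.\tag{10}$$

Using $\theta\ge\beta\kappa$ and $m_i\ge w_i$, we obtain

$$\log\frac{\Phi^i}\Phi\le-(\theta-\beta\kappa)m_i-\beta\kappa h_i+z_i\le-\theta w_i+\gamma_i+z_i.$$

By convexity, $e^{-\theta w_i}\le1-\beta w_i=1-b_i$. Lemma 9 now gives

$$\frac{\Phi^i}\Phi\le(1-b_i)e^{\gamma_i+z_i}\le1-b_i+\gamma_i+z_i+z_i(z_i-b_i).\tag{11}$$

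*Summing over jumps.* Since $K$ is self-adjoint and $K\mathbf 1\le\mathbf 1$,

$$\langle\mathbf 1,z\rangle=k\lambda\langle K\mathbf 1,b\rangle\le k\lambda\langle\mathbf 1,b\rangle.$$

The self-adjoint operator $G=k\lambda K$ has eigenvalues in $[0,1]$, so

$$\langle z,z-b\rangle=\langle b,(G^2-G)b\rangle\le0.\tag{12}$$

This is the only step that uses semidefiniteness. Combining (9), (11) and (12), the left side of (7) is at most

$$\Phi\cdot(\lambda'-1+k\lambda)\langle\mathbf 1,b\rangle=0.$$

This proves (7).

### Conclusion

The chain has finitely many states and $\Phi$ is smooth in $t$. By the forward equation and (7), $\mathbb E\Phi$ is nonincreasing in time. At $t=T$ we have $Z=0$. Hence

$$\mathbb E\,e^{-\theta f(S_T)}\le\exp\bigl(-\beta\kappa(T)F(Tx)\bigr).$$

With Lemma 8, this proves (a) and (b).

For a linear function with coefficients $a$, set $Z=s\,a\cdot y$ and $m=w=h=a$. Then (8) and (10) hold directly for every $s\ge0$. The same argument gives the Poisson bound with $\mu=\lambda(T)\,a\cdot x$ for every $T>0$. Let $S$ be the final set of the chain. It is obtained by repeatedly choosing $i$ with probability proportional to $y_i$ and applying (6), until $y=0$. Since $S\supseteq S_T$, letting $T\to\infty$ proves (c).

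### Running time

As usual, we treat the sampling of arrival times and acceptance coins as elementary operations.

Conditions (i) and (ii) of Corollary 7 define a rational polytope of symmetric matrices. It has a polynomial-time separation oracle, because $P(M)$ does. By Corollary 7, the concave function "least eigenvalue of $W$" has a nonnegative maximum on this polytope.

Let $\eta\le1/n$ be a negative power of two. The ellipsoid method [11] finds a point of the polytope within $\eta\min_{i\in V}y_i$ of that maximum, in time polynomial in the size of $y$ and $\log(1/\eta)$. This matrix satisfies (i) and (ii) exactly, and $W\succeq-\eta\operatorname{diag}(y)$.

Use these matrices, and after each jump round $y'$ down to multiples of $\eta$, which keeps the bit sizes polynomial. Feasibility and Lemma 8 are unaffected. The analysis changes in two places.

- The eigenvalues of $K$ now lie in $[-\eta,1]$. So the left side of (12) is at most $2\eta\langle b,b\rangle\le2\beta n\eta$.
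- The right side of (10) increases by at most $sn\eta$. This multiplies the middle expression in (11), which is at most $e$, by at most $e^{\beta n\eta}$.

The total jump rate is at most $n$, so the left side of (7) is at most $O(\beta n^2\eta)\Phi$. Hence $\mu$ decreases by $O(Tn^2\eta)$, uniformly in $f$ and $\theta$. In (c), it suffices to analyze the chain up to $T=O(\log(2n/\varepsilon))$. Taking $\eta$ to be a small enough multiple of $\varepsilon/((1+T)n^2)$ completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

Let $a$ be a large integer, and put $p=Q/a$ and $N=\lfloor1/(\ell p)\rfloor$. We first build a *block* of $\ell^2N$ elements, each with $x_i=p$.

If $\ell=1$, the block consists of $N$ parallel elements. Otherwise take the affine plane of order $\ell$ and replace each point by $N$ copies. Each of its $\ell+1\le k$ directions defines a partition matroid that allows one element per line. In either case, repeat matroids to get exactly $k$.

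Each part has mass $\ell Np\le1$, so $x\in\mathcal P$. Any two elements of a block share a part, so a feasible set contains at most one of them.

Take $m$ disjoint blocks. For any CRS, $|S|\le J$, where $J$ is the number of blocks that meet $R(x)$. Choose $A$ uniformly among all $a$-element sets, independently of everything else. Then $x(A)=Q$.

Given $S$, the variable $|S\cap A|$ is hypergeometric, and it is stochastically increasing in $|S|$. So $\mathbb E\varphi(|S\cap A|)\ge\mathbb E\varphi(Y)$, where $Y$ is the hypergeometric variable with $J$ marked elements. The law of $Y$ does not depend on the scheme.

As $m\to\infty$, the law of large numbers shows that $Y$ converges in distribution to $\operatorname{Bin}(a,p')$, where

$$p'=\frac{1-(1-p)^{\ell^2N}}{\ell^2N}.$$

As $a\to\infty$, we have $\ell^2Np\to\ell$ and hence $ap'\to c_\ell Q$. So this binomial law converges to $\operatorname{Poisson}(c_\ell Q)$.

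Choose $a$ and then $m$ large enough. The claimed inequality then holds on average over $A$, and hence for some $A$. ∎

## 6. Proof of Theorem 4

We follow [1, 5] in repeatedly removing a rounded uniform point and taking a union bound over flats. The Poisson bound lets us compare the whole process with independent deletion.

Let $r_j$ be the rank function of $M_j$. For $U\subseteq E$, let $\rho(U)$ be the maximum of $|A|/r_j(A)$ over all $j$ and all nonempty $A\subseteq U$, with $\rho(\varnothing)=0$. Then $\mathbf 1_U/q\in\mathcal P$ if and only if $\rho(U)\le q$. By Edmonds' theorem [9], the largest chromatic number of the restrictions $M_j|U$ is $\lceil\rho(U)\rceil$. By [5], $U$ can be colored in polynomial time with $k(k-1)\lceil\rho(U)\rceil$ colors.

**Algorithm.** Let $L=C\log(nk)$ for a large absolute constant $C$. Put $\chi=\max\{\chi_{\max},L\}$ and $k'=k(1+1/n)$. For $\tau\ge0$ define

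$$\omega(\tau)=\sqrt{L/\chi}\;e^{\tau/2},\qquad q(\tau)=L\,\frac{1+1/\omega(\tau)}{\log(1+\omega(\tau))}.$$

The function $q$ decreases to zero, and $\chi\le q(0)\le4\chi$. Set $\tau_0=0$, $q_t=q(\tau_t)$ and $\tau_{t+1}=\tau_t+1/(k'q_t)$. Let $N$ be the first index with $q_N<\max\{1,L/k\}$.

Start with $U_0=E$. In round $t=0,\dots,N-1$, abort if $\rho(U_t)>q_t$. Otherwise apply Theorem 1(c) to $\mathbf 1_{U_t}/q_t$, use its output $S$ as a color class, and put $U_{t+1}=U_t\setminus S$. Choose the precision so that, for every $A\subseteq U_t$, the variable $|S\cap A|$ satisfies the Poisson bound with parameter $|A|/(k'q_t)$. Finally, color $U_N$ using [5].

**Number of rounds.** For $t\le N-2$,

$$k'\int_{\tau_t}^{\tau_{t+1}}q\,d\tau\ge\frac{q_{t+1}}{q_t}\ge1-\log\frac{q_t}{q_{t+1}}.$$

Summing, and using $q_{N-1}\ge1$, gives

$$N\le1+\log q_0+k'\int_0^{\tau_{N-1}}q\,d\tau.$$

Substitute $d\tau=2\,d\omega/\omega$ and split the integral.

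- Where $\omega\le1$, the bound $\log(1+\omega)\ge\omega/(1+\omega)$ gives $q\le L(\omega^{-2}+3\omega^{-1})$. This range contributes at most $\chi+6\sqrt{\chi L}$.
- Where $\omega\ge1$, we have $L/k\le q\le2L/\log(1+\omega)$, so $\log(1+\omega)\le2k$. This range contributes at most $\int_1^{e^{2k}}\frac{4L\,d\omega}{\omega\log(1+\omega)}=O(L\log k)$.

Since $\chi_{\max}\le n$, it follows that

$$N\le k\chi_{\max}+O\bigl(k\sqrt{\chi_{\max}L}+kL\log k\bigr).$$

**Success probability.** Fix a flat $A$ of rank $m\ge1$ in some $M_j$, and let $Y_t=|A\cap U_t|$. Then $Y_0\le\chi m$.

Suppose round $t$ is carried out. Let $p=\tau_{t+1}-\tau_t$ and $v>0$. The Poisson bound with $e^\theta=1+v$, followed by convexity of the exponential, gives

$$\mathbb E\bigl[(1+v)^{Y_{t+1}}\mid U_0,\dots,U_t\bigr]\le\bigl((1+v)e^{-pv/(1+v)}\bigr)^{Y_t}\le(1+ve^{-p})^{Y_t}.$$

Let $\mathcal G_t$ be the event that no round before $t$ aborts. Iterating the last inequality,

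$$\mathbb E\bigl[\mathbf 1_{\mathcal G_t}(1+v)^{Y_t}\bigr]\le(1+ve^{-\tau_t})^{\chi m}\le\exp(vm\chi e^{-\tau_t}).$$

Take $v=\omega(\tau_t)$, so that $\chi e^{-\tau_t}=L/v^2$. By Markov's inequality,

$$\Pr[\mathcal G_t\text{ and }Y_t>q_tm]\le\exp\bigl(mL/v-mL(1+1/v)\bigr)=e^{-mL}.$$

If $\rho(U_t)>q_t$, then the closure of a violating set is a flat with $Y_t>q_tm$. Each matroid has at most $n^m$ flats of rank $m$. So the probability that $\rho(U_t)>q_t$ for some $t\le N$ is at most

$$(N+1)\,k\sum_{m\ge1}n^me^{-mL}\le n^{-10},$$

provided $C$ is large enough.

Outside this event, no round aborts and $\rho(U_N)<\max\{1,L/k\}$. Then either $U_N$ is empty or $\lceil\rho(U_N)\rceil\le2L/k$. The last step therefore uses at most $2kL$ colors, and the total is at most $N+2kL$. ∎
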